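\documentclass[12pt,a4paper]{amsart}

\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Rooted triples and normal networks]{Rooted triples determine binary normal networks without near reticulations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rooted binary phylogenetic tree is determined by the rooted triples it displays, but a binary normal network in general is not. Francis and Semple showed that rooted triples do suffice for binary normal networks with neither near-sibling nor near-stack reticulations. In this paper we give a short, self-contained proof of their theorem. Instead of removing leaves one at a time, we read the cluster sets of the network directly from the triples. In every binary normal network, this succeeds at each vertex whose two children are not reticulations, and at both of those children. Without near reticulations, no other non-trivial cluster sets exist. The argument also shows that such a network shares its set of rooted triples with no other binary normal network at all.
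\end{abstract}

\maketitle

\section{Introduction}

Phylogenetic networks describe evolutionary histories in which lineages merge as well as split. Since small pieces of a history are easier to estimate than the whole, it is important to know which networks are determined by their small pieces. The normal networks of Willson~\cite{willson}, a subclass of the tree-child networks of Cardona et al.~\cite{cardona}, behave particularly well in this respect (see~\cite{francis} for a survey).

The smallest informative pieces are rooted triples. Write $R(N)$ for the set of those displayed by a binary phylogenetic network $N$. Classically, rooted binary phylogenetic trees are determined by their rooted triples~\cite{aho,semplesteel}, and the same is true of binary level-$1$ normal networks~\cite{gambette}. Linz and Semple~\cite{linz} showed that this fails for binary normal networks in general, but that one more leaf is enough.

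\begin{thm}
\label{quads}
Two binary normal networks on $X$ are isomorphic if and only if they display the same rooted triples and the same $4$-leaf caterpillars.
\end{thm}

Francis and Semple~\cite{fs} identified two local configurations in whose absence the caterpillars can be dropped. Reticulations $u$ and $v$ are \emph{near-sibling reticulations} if some tree vertex has as its children $v$ and a tree vertex that is a parent of $u$. They are \emph{near-stack reticulations} if some tree vertex is both the child of $u$ and a parent of $v$. A network with neither configuration has no \emph{near reticulations}. The purpose of this paper is to give a short proof of their main result \cite[Theorem~1.3]{fs}.

\begin{thm}
\label{main}
If $N_1$ and $N_2$ are binary normal networks on $X$, each with no near reticulations, then $N_1\cong N_2$ precisely when $R(N_1)=R(N_2)$.
\end{thm}

The proof in~\cite{fs}, like that of Theorem~\ref{quads}, is an induction on $|X|$. It recognises a reticulated cherry by five conditions on a candidate set of leaves, justifies these conditions by a long case analysis, and then shows that a deleted leaf can be reattached in only one way. The proof below needs none of these steps. Call a vertex a \emph{fork} if it has two children and neither is a reticulation, and call the set of leaves below a vertex its \emph{cluster set}. We prove the following theorem, in which near reticulations are allowed.

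\begin{thm}
\label{forks}
Let $N$ be a binary normal network on $X$. Then $R(N)$ determines the cluster sets of the forks of $N$ and the cluster sets of their children.
\end{thm}

Theorem~\ref{main} follows quickly. If there are no near reticulations, then every vertex with two children is a fork or a child of a fork. So all cluster sets are known, and these determine a normal network.

This last fact goes back to Willson~\cite{willson}; see also \cite[Proposition~8]{hss}. Hellmuth, Lindeberg, and Moulton~\cite{hlm} recently also passed through cluster sets to reconstruct normal networks, although their input is the order of least common ancestors rather than the displayed triples. We take the use of visibility sets from~\cite{fs,linz}, and the test in Lemma~\ref{test} is modelled on the graph used by Aho et al.~\cite{aho} to split a tree at its root. Everything that we need is proved here from the definitions.

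Section~\ref{prelim} fixes terminology, and Section~\ref{properties} collects standard facts about normal networks. Theorem~\ref{forks} is proved in Section~\ref{recognition}. In Section~\ref{proof} we deduce Theorem~\ref{main}, and show that only one of its two networks need be free of near reticulations. Section~\ref{discussion} contains some closing remarks.

\section{Preliminaries}
\label{prelim}

We mostly follow the notation of~\cite{fs}. The set $X$ is always finite and non-empty.

\medskip
\noindent {\bf Phylogenetic networks.} A \emph{binary phylogenetic network} $N$ on $X$ is an acyclic directed graph with one \emph{root} (in-degree $0$, out-degree $2$), whose other vertices are \emph{leaves} (in-degree $1$, out-degree $0$), \emph{tree vertices} (in-degree $1$, out-degree $2$), or \emph{reticulations} (in-degree $2$, out-degree $1$), and whose set of leaves is $X$. When $|X|=1$, a single vertex is also allowed. All networks below are binary, and isomorphisms fix each element of $X$.

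Paths are directed and may have length zero. A \emph{root path} is a path starting at the root. If there is a path from $u$ to $v$, then $u$ is an \emph{ancestor} of $v$, $v$ is a \emph{descendant} of $u$, and the two are \emph{comparable}. By acyclicity, a path ending at $v$ followed by a path starting at $v$ is again a path, and the vertices common to two paths occur in the same order on both.

The \emph{cluster set} $C_u$ of a vertex $u$ consists of the leaves that are descendants of $u$, and $\mathcal C(N)$ is the collection of all cluster sets of $N$. The \emph{visibility set} $V_u\subseteq C_u$ consists of the leaves $x$ such that every root path to $x$ contains $u$. Note that if $x\in V_u\cap C_v$, then $u$ and $v$ are comparable, since a root path to $x$ through $v$ contains $u$.

\medskip
\noindent {\bf Tree-child and normal networks.} A network is \emph{tree-child} if each vertex other than a leaf has a child that is not a reticulation. An arc $(u,v)$ is a \emph{shortcut} if some path from $u$ to $v$ does not use it. A tree-child network with no shortcut is \emph{normal}.

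\medskip
\noindent {\bf Rooted triples and junctions.} Let $x$, $y$, and $z$ be distinct leaves. An \emph{embedding} of the rooted triple $xy|z=yx|z$ consists of distinct vertices $r$ and $s$ and four paths, from $r$ to $s$, from $r$ to $z$, from $s$ to $x$, and from $s$ to $y$, that are disjoint apart from their shared ends. We call $r$ the \emph{top} of the embedding. The network $N$ \emph{displays} $xy|z$, that is, $xy|z\in R(N)$, if it contains such an embedding.

As in~\cite{yuster}, a \emph{junction} of distinct leaves $x$ and $y$ is a vertex $s$ with paths to $x$ and to $y$ that have only $s$ in common. For example, the last common vertex of a root path to $x$ and a root path to $y$ is a junction of $x$ and $y$. So is the top of an embedding of $xz|y$ or of $yz|x$.

\section{Properties of Normal Networks}
\label{properties}

The two lemmas of this section are standard. Proofs are included to keep the paper self-contained.

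\begin{lem}
\label{basic}
Let $N$ be a normal network on $X$.
\begin{enumerate}[{\rm (i)}]
\item For every vertex $v$, the set $V_v$ is non-empty.
\item If $v$ and $w$ are the two children of a vertex, then $V_v\cap C_w$ is empty.
\item If $u$ is a parent of a reticulation $v$, then some root path to $v$ avoids $u$. In particular, $u$ is not the root.
\item If $x,y\in C_v$ are distinct and $z\in X-C_v$, then $xy|z\in R(N)$.
\item If $x,y\in V_u$ are distinct, then every junction of $x$ and $y$ is a descendant of $u$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), start at $v$ and keep moving to a child that is not a reticulation. Each such child has only one parent, so the leaf eventually reached is in $V_v$.

If (ii) fails, then $v$ and $w$ are comparable, and the arc from their common parent to the lower of the two is a shortcut.

For (iii), take a root path ending with the other arc into $v$. It avoids $u$, as $(u,v)$ is not a shortcut.

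For (iv), let $s$ be the last common vertex of a path from $v$ to $x$ and a path from $v$ to $y$, and let $r$ be the last common vertex of a root path to $s$ and a root path to $z$. The path to $z$ contains no descendant of $v$, so the subpaths starting at $r$ and $s$ form an embedding of $xy|z$.

For (v), let $s$ be a junction and let $P$ be a root path to $s$. Extend $P$ to $x$ and to $y$ along paths sharing only $s$. Both extensions contain $u$, so $u$ lies on $P$.
\end{proof}

The next lemma is the fact from~\cite{hss,willson} mentioned in the introduction.

\begin{lem}
\label{clusters}
Let $N$ be a normal network on $X$.
\begin{enumerate}[{\rm (i)}]
\item If neither $u$ nor $v$ is a reticulation, then $C_v\subseteq C_u$ if and only if $v$ is a descendant of $u$. In particular, $C_u=C_v$ only if $u=v$.
\item Among normal networks on $X$, the collection $\mathcal C(N)$ determines $N$ up to isomorphism.
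\end{enumerate}
\end{lem}

\begin{proof}
One direction of (i) is immediate. For the other, let $C_v\subseteq C_u$. Then $V_v$ meets $C_u$, so $u$ and $v$ are comparable. Suppose that $u$ is a proper descendant of $v$. Then $v$ has two children $w$ and $w'$, where $w$ is an ancestor of $u$. Hence $V_{w'}\subseteq C_v\subseteq C_u\subseteq C_w$, contradicting Lemma~\ref{basic}(i) and (ii).

For (ii), contract each reticulation into its child, which has the same cluster set and is not a reticulation. This preserves ancestry among the remaining vertices and creates no shortcut. By (i), the map $u\mapsto C_u$ therefore identifies the resulting graph with the Hasse diagram of $\mathcal C(N)$ under inclusion, each leaf $x$ going to $\{x\}$. We recover $N$ by expanding each vertex of in-degree two into a reticulation and its child.
\end{proof}

\section{Detecting Forks From Rooted Triples}
\label{recognition}

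Throughout this section, $N$ is an arbitrary normal network on $X$. For distinct leaves $x$ and $y$, set
$$S(x,y)=\{x\}\cup\{z: xz|y\in R(N)\}\qquad\text{and}\qquad U(x,y)=S(x,y)\cup S(y,x).$$
These sets depend only on $R(N)$. In a tree, $U(x,y)$ is the cluster set of the least common ancestor of $x$ and $y$, while $S(x,y)$ and $S(y,x)$ are the cluster sets of its children. In a network, $S(x,y)$ need not be a cluster set (see Figure~\ref{example}), and so we have to choose the right pairs. A fork \emph{separates} $x$ and $y$ if its children can be labelled $v$ and $w$ so that $x\in V_v$ and $y\in V_w$. By Lemma~\ref{basic}(i) and (ii), every fork separates some pair of distinct leaves.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,sdot/.style={circle,fill,inner sep=1.2pt}]
\node[sdot,label={above:{$u$}}] (u) at (0,4) {};
\node[sdot,label={left:{$v$}}] (v) at (-1.5,3) {};
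\node[sdot,label={right:{$w$}}] (w) at (1.5,2) {};
\node[sdot] (p) at (-0.7,2) {};
\node[sdot] (h) at (0.4,1) {};
\node[sdot,label={below:{$1$}}] (l1) at (-3.2,0) {};
\node[sdot,label={below:{$2$}}] (l2) at (-1.5,0) {};
\node[sdot,label={below:{$3$}}] (l3) at (0.4,0) {};
\node[sdot,label={below:{$4$}}] (l4) at (2.4,0) {};
\draw (u)--(v)--(l1) (v)--(p)--(l2) (p)--(h)--(l3) (u)--(w)--(l4) (w)--(h);
\end{tikzpicture}
\caption{A normal network with forks $u$ and $v$; arcs point downwards. The fork $u$ separates $1$ and $4$, and $S(1,4)=\{1,2,3\}=C_v$ and $S(4,1)=\{3,4\}=C_w$. No fork separates $2$ and $3$, and $S(2,3)=\{1,2\}$ is not a cluster set. Lemma~\ref{test} rejects this pair because $U(1,4)=U(2,3)$ and $23|4$ is displayed.}
\label{example}
\end{figure}

We first show that separated pairs behave as they do in a tree.

\begin{lem}
\label{separated}
Let $u$ be a fork with children $v$ and $w$, and let $x\in V_v$ and $y\in V_w$. Then
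\begin{enumerate}[{\rm (i)}]
\item $S(x,y)=C_v$, $S(y,x)=C_w$, and $U(x,y)=C_u$;
\item if $xy|z\in R(N)$, then $z\notin V_u$.
\end{enumerate}
\end{lem}

\begin{proof}
As $u$ is the only parent of $v$ and of $w$, we have $x,y\in V_u$. So, by Lemma~\ref{basic}(v), every junction of $x$ and $y$ is a descendant of $u$. But $y\notin C_v$ and $x\notin C_w$ by Lemma~\ref{basic}(ii). Hence $u$ is the only junction of $x$ and $y$.

It follows that an embedding of $xz|y$ has top $u$. Its path to $x$ begins with $(u,v)$, as $x\notin C_w$, and so $z\in C_v$. Thus $S(x,y)\subseteq C_v$. The reverse inclusion holds by Lemma~\ref{basic}(iv), as $y\notin C_v$. Symmetrically $S(y,x)=C_w$, and (i) follows.

In an embedding of $xy|z$, the paths to $x$ and $y$ part at a junction, that is, at $u$. A root path to the top of the embedding, followed by the path in the embedding to $z$, therefore avoids $u$. This proves (ii).
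\end{proof}

Unlike $S(x,y)$, the set $U(x,y)$ is always a cluster set. The vertex in the next lemma is the lowest stable ancestor of $x$ and $y$ (see, for example, \cite{vim}), and the first paragraph of the proof is a familiar rerouting argument of Menger type.

\begin{lem}
\label{anypair}
For all distinct $x,y\in X$, there is a fork $u$ such that $x,y\in V_u$ and $U(x,y)=C_u$.
\end{lem}

\begin{proof}
Choose a junction $u$ of $x$ and $y$ such that no proper ancestor of $u$ is also one. Let $P_x$ and $P_y$ be paths from $u$ to $x$ and to $y$ sharing only $u$. Suppose that some root path to $x$ or $y$ avoids $u$. Follow it until it first meets $P_x\cup P_y$, say in $P_x$, and then continue along $P_x$. This gives a root path $Q$ to $x$ that is disjoint from $P_y$. Let $Q'$ be a root path to $u$ followed by $P_y$. The last common vertex of $Q$ and $Q'$ is a junction of $x$ and $y$ and a proper ancestor of $u$, a contradiction. Hence $x,y\in V_u$.

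One child of $u$ lies on $P_x$ and the other on $P_y$. If either were a reticulation, Lemma~\ref{basic}(iii) would give a root path to $x$ or $y$ avoiding $u$. So $u$ is a fork.

The top of an embedding of $xz|y$ or $yz|x$ is a descendant of $u$ by Lemma~\ref{basic}(v), and so $U(x,y)\subseteq C_u$. Conversely, let $z\in C_u-\{x,y\}$. Take a path from $u$ to $z$, and let $s$ be its last vertex in $P_x\cup P_y$. Both children of $u$ lie in $P_x\cup P_y$, so $s\neq u$. Therefore $P_x$, $P_y$, and the subpath from $s$ to $z$ form an embedding of $xz|y$ or $yz|x$, and $z\in U(x,y)$.
\end{proof}

We can now recognise separated pairs from $R(N)$ alone.

\begin{lem}
\label{test}
Distinct leaves $x$ and $y$ are separated by a fork if and only if there are no distinct $a,b\in X$ such that $U(a,b)=U(x,y)$ and $xy|b\in R(N)$.
\end{lem}

\begin{proof}
Suppose that a fork $u$ separates $x$ and $y$, and that $U(a,b)=U(x,y)$. This set is $C_u$ by Lemma~\ref{separated}(i). By Lemma~\ref{clusters}(i), no other fork has this cluster set, so Lemma~\ref{anypair} applied to $a$ and $b$ gives $b\in V_u$. Thus $xy|b\notin R(N)$ by Lemma~\ref{separated}(ii).

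Conversely, suppose that there is no such pair. Let $u$ be the fork given by Lemma~\ref{anypair} for $x$ and $y$, let $v$ and $w$ be its children, and choose $a\in V_v$ and $b\in V_w$. Then $U(a,b)=C_u=U(x,y)$ by Lemma~\ref{separated}(i). If $x$ and $y$ were both in $C_v$, then, as $b\notin C_v$, Lemma~\ref{basic}(iv) would give $xy|b\in R(N)$, a contradiction. Symmetrically, they are not both in $C_w$. Since $x,y\in C_v\cup C_w$, we may assume that $x\notin C_w$ and $y\notin C_v$. Every root path to $x$ contains $u$, and must then continue to $v$. So $x\in V_v$ and, likewise, $y\in V_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forks}]
By Lemma~\ref{test}, $R(N)$ determines which ordered pairs $(x,y)$ are separated by a fork, and every fork separates at least one pair. By Lemma~\ref{separated}(i), as $(x,y)$ ranges over these pairs, $U(x,y)$ ranges over the cluster sets of the forks and $S(x,y)$ over those of their children.
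\end{proof}

\section{Reconstructing Normal Networks From Their Forks}
\label{proof}

Near reticulations enter the argument only through the following lemma.

\begin{lem}
\label{near}
In a normal network with no near reticulations, every vertex with two children is a fork or a child of a fork.
\end{lem}

\begin{proof}
Let $p$ be a vertex with two children, one of which is a reticulation $u$. By Lemma~\ref{basic}(iii), $p$ is a tree vertex. Its parent $g$ is not a reticulation, or else $g$ and $u$ would be near-stack reticulations. So $g$ has a second child $v$, and $v\neq u$ as there are no shortcuts. If $v$ were a reticulation, then $g$ would be a tree vertex by Lemma~\ref{basic}(iii), and $u$ and $v$ would be near-sibling reticulations. Hence $g$ is a fork.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Isomorphic networks display the same rooted triples. Conversely, let $R(N_1)=R(N_2)$. A reticulation has the same cluster set as its child, which is not a reticulation. So, by Lemma~\ref{near}, each $\mathcal C(N_i)$ consists of the singletons of $X$ together with the cluster sets of the forks of $N_i$ and of their children. Theorem~\ref{forks} now gives $\mathcal C(N_1)=\mathcal C(N_2)$, and so $N_1\cong N_2$ by Lemma~\ref{clusters}(ii).
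\end{proof}

Counting cluster sets removes the hypothesis on one of the two networks.

\begin{cor}
\label{onesided}
Let $N_1$ and $N_2$ be normal networks on $X$ with $R(N_1)=R(N_2)$. If $N_1$ has no near reticulations, then $N_1\cong N_2$.
\end{cor}

\begin{proof}
The last proof still gives $\mathcal C(N_1)\subseteq\mathcal C(N_2)$, so it suffices to show that these collections have the same size. We may assume that $n=|X|\geq 2$. Consider a normal network on $X$ with $k$ reticulations and $t$ vertices of out-degree two, $f$ of which are forks. Counting arcs by their tails and by their heads gives $2t+k=(t-1)+n+2k$, so $t=n+k-1$. As the network is tree-child, the parents of its reticulations are $2k$ distinct vertices of out-degree two, so $f=t-2k$. By Lemma~\ref{clusters}(i), the number of cluster sets is therefore $n+t=3n-2-f$. By Theorem~\ref{forks} and Lemma~\ref{clusters}(i), $f$ is the same for $N_1$ and $N_2$.
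\end{proof}

\section{Discussion}
\label{discussion}

The proof is constructive. Let $N$ be a normal network with $n$ leaves and no near reticulations. From $R(N)$, compute the characteristic vectors of all sets $S(x,y)$ and $U(x,y)$. Group the pairs by $U(x,y)$ using radix sort, and record the leaves that occur in each group. The test of Lemma~\ref{test} then takes $O(n)$ time for each pair. The pairs that pass yield, with the singletons, the fewer than $3n$ members of $\mathcal C(N)$, and $N$ is obtained from their Hasse diagram. Altogether this takes $O(n^3)$ time.

The proof also explains why these two configurations appear in Theorem~\ref{main}. As the proof of Lemma~\ref{near} shows, a tree vertex escapes Theorem~\ref{forks} only if it has a reticulation child and, in addition, its parent or its sibling is a reticulation. In the sibling case the triples can genuinely fail to determine the network \cite[Lemma~3.1]{fs}. Francis and Semple conjecture that Theorem~\ref{main} remains true if only near-sibling reticulations are excluded \cite[Conjecture~1.4]{fs}. We do not prove this here, but Theorem~\ref{forks} reduces it to recovering the cluster sets of the tree vertices that lie between two near-stack reticulations.

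\section*{Data Availability Statement}
No data were generated or analysed for this work.

\begin{thebibliography}{99}

\bibitem{aho}
A.~V. Aho, Y.~Sagiv, T.~G. Szymanski, and J.~D. Ullman.
Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions.
\emph{SIAM J. Comput.}, 10:405--421, 1981.

\bibitem{cardona}
G.~Cardona, F.~Rossell\'o, and G.~Valiente.
Comparison of tree-child phylogenetic networks.
\emph{IEEE/ACM Trans. Comput. Biol. Bioinform.}, 6:552--569, 2009.

\bibitem{francis}
A.~Francis.
``Normal'' phylogenetic networks may be emerging as the leading class.
\emph{J. Theoret. Biol.}, 614:112236, 2025.

\bibitem{fs}
A.~Francis and C.~Semple.
Binary normal networks without near reticulations can be reconstructed from their rooted triples.
arXiv:2512.12969, 2025.

\bibitem{gambette}
P.~Gambette and K.~T. Huber.
On encodings of phylogenetic networks of bounded level.
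\emph{J. Math. Biol.}, 65:157--180, 2012.

\bibitem{hlm}
M.~Hellmuth, A.~Lindeberg, and V.~Moulton.
Encoding phylogenetic networks with least common ancestor constraints.
arXiv:2606.16963, 2026.

\bibitem{hss}
M.~Hellmuth, D.~Schaller, and P.~F. Stadler.
Clustering systems of phylogenetic networks.
\emph{Theory Biosci.}, 142:301--358, 2023.

\bibitem{vim}
L.~van Iersel and V.~Moulton.
Trinets encode tree-child and level-2 phylogenetic networks.
\emph{J. Math. Biol.}, 68:1707--1729, 2014.

\bibitem{linz}
S.~Linz and C.~Semple.
Caterpillars on three and four leaves are sufficient to reconstruct binary normal networks.
\emph{J. Math. Biol.}, 81:961--980, 2020.

\bibitem{semplesteel}
C.~Semple and M.~Steel.
\emph{Phylogenetics}.
Oxford University Press, 2003.

\bibitem{willson}
S.~J. Willson.
Properties of normal phylogenetic networks.
\emph{Bull. Math. Biol.}, 72:340--358, 2010.

\bibitem{yuster}
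R.~Yuster.
All-pairs disjoint paths from a common ancestor in $\tilde O(n^{\omega})$ time.
\emph{Theoret. Comput. Sci.}, 396:145--150, 2008.

\end{thebibliography}

\end{document}
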